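\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
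\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Time-periodic fluid-shell interaction: a short proof]{Time-periodic weak solutions for a fluid interacting with a linear Koiter shell: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic forcing is expected to produce a periodic motion of a viscous fluid and of the elastic wall that contains it. M\^{i}ndril\u{a} and Schwarzacher proved this for the three dimensional Navier-Stokes equations coupled to a linear Koiter shell, with dynamic pressure boundary values and forces below a threshold. We give a shorter, self-contained proof. It uses a Galerkin basis that does not move, one differential inequality, Brouwer's theorem and one limit passage. The velocities are shown to be compact by applying Rellich's theorem at frozen times. The threshold is explicit in the period and in the stiffness of the shell.
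\end{abstract}

\maketitle

\section{Introduction}

A pulsating pressure at the inlet of a compliant vessel moves both the liquid and the wall, and one expects a motion with the period of the pulse. For an undamped wall this is delicate. The energy balance over one period bounds the viscous dissipation, but it does not bound the elastic energy. Moreover, the fluid domain is one of the unknowns.

Weak solutions of the Cauchy problem were constructed in \cite{CDEG,Gr} for plates, in \cite{LR} for linear Koiter shells and in \cite{MuS} for nonlinear ones. Dynamic pressure conditions were treated in \cite{MC}, and \cite{Can} is a survey. The periodic theory is more recent. Strong solutions for a damped beam were found in \cite{Cas}. Weak solutions were obtained by M\^{i}ndril\u{a} and Schwarzacher, first for plates \cite{MSplate} and then for curved shells with inflow and outflow \cite{MS}. Related results cover compressible fluids \cite{KMNT}, multilayered walls \cite{MR} and nonlinear plates \cite{M26}.

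This paper reproves the main theorem of \cite{MS}. The proof given there decouples the geometry from the solution and uses a Galerkin basis that moves with the domain. It applies two fixed point theorems, one of them set-valued, and adds an artificial viscosity of sixth order. It then takes two limits, both of which rest on the compactness theory of \cite{MuS}. For flat plates, M\^{i}ndril\u{a} \cite{M26} recently merged the two fixed points into one Leray-Schauder argument, while keeping the moving basis and a two-part compactness proof. The argument below has no decoupling, no moving basis and no higher order regularization. It uses no result from the theory of fluid-structure interaction.

\subsection{The model}
\subsubsection*{The geometric setting}
Let $\Omega\subset\R^3$ be a bounded domain with $C^3$-boundary and outer normal $\nu$. Its boundary is the disjoint union of the shell $M$, the inflow/outflow part $\Gamma_p$ and the rigid wall $\Gamma_D$. The sets $M$ and $\Gamma_p$ are non-empty and relatively open, and they may touch. The edge $\partial M$ is regular; Lipschitz is enough. We identify $M$ with its parameter domain (called $\omega$ in \cite{MS}) and write $dA$ for the surface measure. Functions on $M$ are extended by zero to $\partial\Omega$.

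Let $s$ be the signed distance to $\partial\Omega$, negative in $\Omega$. On a collar $\{|s|<L_0\}$ we have $C^2$-coordinates $x=y+s\nu(y)$ with $y\in\partial\Omega$. In these coordinates
\begin{equation}\label{eq:J}
dx=J\,dA\,ds,\qquad J(y,s)=(1-s\kappa_1(y))(1-s\kappa_2(y)),\qquad \divg(h\nu)=J^{-1}\partial_s(Jh),
\end{equation}
where $\kappa_1,\kappa_2$ are the principal curvatures and $h$ is a scalar function. Thus $J$ is a polynomial in $s$ with $C^1$-coefficients. Fix $0<L<L_0$. A displacement $\eta\in H^2_0(M)$ with $\norm{\eta}_\infty<L$ defines the fluid domain
\[
\Omega_\eta:=\{s\le -L\}\cup\{y+s\nu(y):\ -L<s<\eta(y)\}.
\]
We set $J_\eta(y):=J(y,\eta(y))$ and $J'_\eta(y):=\partial_sJ(y,\eta(y))$. By \emph{the geometry} we mean $\Omega$, $M$, $\Gamma_p$ and $L$.

\subsubsection*{The Koiter elastic energy}
We use only the following property of the linearized Koiter energy \cite{Ci}. It has the form $K(\eta)=\frac12K(\eta,\eta)$, where $K(\eta,\xi)=\langle K'(\eta),\xi\rangle$ is a bounded symmetric bilinear form on $H^2_0(M)$, and
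\begin{equation}\label{eq:coercive}
K(\eta)\ge c_0\norm{\eta}_{H^2}^2\qquad\text{for some }c_0>0.
\end{equation}

\subsubsection*{The equations}
Fix a period $T>0$. Time runs through the circle $I:=\R/T\mathbb Z$, so that all functions on $I$ are periodic. We write $I\times\Omega_\eta:=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$. With normalized densities and viscosity, the velocity $\bu$, the pressure $p$ and the displacement $\eta$ satisfy
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu=\Delta\bu-\nabla p+\bff,\quad \divg\bu=0&\text{in }I\times\Omega_\eta,\\
\partial_t^2\eta+K'(\eta)=g+\mathbf F\cdot\nu,\quad \bu(t,y+\eta\nu)=\partial_t\eta\,\nu&\text{on }I\times M,\\
\frac12|\bu|^2+p=P,\quad \bu\times\nu=0&\text{on }I\times\Gamma_p,\\
\bu=0&\text{on }I\times\Gamma_D,\\
\eta=|\nabla\eta|=0&\text{on }I\times\partial M.
\end{cases}
\end{equation}
Here $\mathbf F$ is the traction of the fluid on the shell. The energy of the system is
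\[
E(t):=\frac12\int_{\Omega_{\eta(t)}}|\bu|^2\,dx+\frac12\int_M|\partial_t\eta|^2\,dA+K(\eta(t)).
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on the geometry, with the following property. Let $\tau:=\min\{1,T,c_0T\}$ and assume that
\[
A:=\norm{\bff}_{L^2(I\times\R^3)}+\norm{g}_{L^2(I\times M)}+\norm{P}_{L^2(I\times\Gamma_p)}\le\tilde C:=c\sqrt{c_0\tau}.
\]
Then \eqref{eq:system} has a time-periodic weak solution $(\bu,\eta)$ in the sense of Definition~\ref{def:weak}. It satisfies the \emph{diffusion estimate}
\begin{equation}\label{eq:diffusion}
\int_I\int_{\Omega_\eta}|\nabla\bu|^2\le\int_I\int_{\Omega_\eta}\bff\cdot\bu+\int_I\int_Mg\,\partial_t\eta-\int_I\int_{\Gamma_p}P\,\bu\cdot\nu
\end{equation}
and the \emph{additional regularity estimate}
\begin{equation}\label{eq:regularity}
\tau\esssup_{t\in I}E(t)+\norm{\bu}_{L^2_tH^1_x}^2\le CA^2 .
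\end{equation}
\end{theorem}

\begin{remark}[On the size of $\tilde C$]
As in \cite{MS}, stiff shells admit large forces, since $\tilde C\to\infty$ for $c_0\to\infty$. The threshold is bounded below uniformly for $T\ge1$. The period is fixed in \cite{MS} and is not listed among the parameters of $\tilde C$, but the factor $\sqrt T$ for short periods is necessary. Indeed, take $\bff=0$, $P=0$ and $g=T^{-1/2}g_0$ with a time-independent $g_0\neq0$. The energy inequality forces $\bu=0$ and $\partial_t\eta=0$. Hence $K'(\eta)=T^{-1/2}g_0$, which contradicts $\norm{\eta}_\infty<L$ for small $T$.
\end{remark}

\subsection{Mathematical strategy and technical novelties}
The proof has three steps.
\begin{enumerate}
\item \textbf{A fixed basis.} The approximate velocity is defined on a fixed domain that contains every $\Omega_\eta$, and the kinematic condition on $M$ is penalized. The solenoidal extension $\cF_\eta\xi$ of a shell function $\xi$ is a \emph{polynomial} in $\eta$. So one finite dimensional space contains all the extensions that are needed, and the coupled problem becomes an ordinary differential equation.
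\item \textbf{One inequality.} We add a small multiple of $(\cF_\eta\eta,\eta)$ to the velocity in the kinetic energy. The resulting functional is damped exponentially, and its small sublevel sets are topological balls. Brouwer's theorem gives a periodic orbit, together with all a-priori bounds.
\item \textbf{One limit.} At a time where the dissipation stays bounded, Rellich's theorem gives limit points of the velocities. The momentum equation shows that there is only one. The remaining times have small measure.
\end{enumerate}

Many ingredients have earlier sources. Testing the periodic problem with the extended displacement is the key idea of \cite{MSplate,MS}. Adding the corresponding cross term to the energy is classical for damped waves \cite[Chapter IV]{Te}. Chueshov and Ryzhkova \cite{CR} did so for a plate coupled to a Stokes fluid in a fixed domain; see also \cite{BKLM} for a recent decay result. Brouwer's theorem for the period map is the standard route to periodic Navier-Stokes flows \cite[Chapter 4]{Li}. Penalization for moving domains goes back to \cite{FS}, and the kinematic condition was penalized for compressible fluids in \cite{MMNRT,KMNT}. Our extension is a variant of those in \cite{LR,MuS,MS}. The pull-back in Lemma~\ref{lem:sobolev} is from \cite{LR}, and moving test functions into the fluid is an idea used in \cite{CDEG,LR}. Step (3) follows the principle of compactness in measure of Rossi and Savar\'e \cite{RS}. Our contribution is the scheme in Step (1), which allows Steps (2) and (3) to be applied directly to the coupled problem.

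\subsection{Overview of the paper}
Section~\ref{sec:prelim} contains the function spaces, the notion of solution, the extension operator and a dense family of test functions. Section~\ref{sec:penal} introduces the penalized problem and proves the differential inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces on variable domains}
We define
\[
N:=\{y+s\nu(y):y\in M,\ |s|<L\},\qquad D:=\Omega\cup N,\qquad \Omega_-:=\Omega\setminus\overline N .
\]
Then $\Omega_-\subset\Omega_\eta\subset D$ for every $\eta$. The sets $D$ and $\Omega_-$ are connected Lipschitz domains. Indeed, near their edges they are unions or intersections of two Lipschitz subgraphs in a common oblique direction.

Fix $L_1\in(L,L_0)$ and $\zeta\in C_c^\infty((-L_1,L_1);[0,1])$ with $\zeta=1$ on $[-L,L]$. Choose $r\in(0,1]$ so small that every $\eta$ in
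\[
\cA:=\{\eta\in H^2_0(M):\norm{\eta}_{H^2}\le r\}
\]
satisfies $\norm{\eta}_\infty\le L/2$ and $\norm{\eta}_\infty\norm{\zeta'}_\infty\le1/2$. A \emph{motion} is a function $\eta\in W^{1,\infty}(I;L^2(M))$ with $\eta(t)\in\cA$ for all $t$. Motions are continuous on $I\times\overline M$, so $I\times\Omega_\eta$ is open. Unless stated otherwise, constants $C$ depend only on the geometry.

A function $w\in H^1(\Omega_\eta)$ is of class $H^1$ on almost every normal segment. It therefore has the trace
\[
w^\eta(y):=\lim_{s\uparrow\eta(y)}w(y+s\nu(y)),\qquad w^\eta\in L^2(\partial\Omega).
\]
Outside $M$ this is the usual trace. We say that $\bu$ satisfies the \emph{steady boundary conditions} if $\bu\times\nu=0$ on $\Gamma_p$ and $\bu=0$ on $\Gamma_D$. The space of coupled velocities is
\begin{align*}
\cV_\eta:=\{(\bu,v)\in H^1(\Omega_\eta)^3\times L^2(M):\ &\divg\bu=0,\ \bu^\eta=v\nu\text{ on }M,\\
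&\bu\text{ satisfies the steady boundary conditions}\}.
\end{align*}
We put $H:=L^2(D)^3\times L^2(M)$. For $U=(\bu,v)$ we write $\bar U=(\bar\bu,v)\in H$, where $\bar\bu$ equals $\bu$ in $\Omega_\eta$ and zero elsewhere. Norms such as $L^p_tH^1_x$ of fluid quantities are taken over $\Omega_{\eta(t)}$ if no domain is indicated. Finally, let
\[
Y:=L^2(I;H^2_0(M))\cap W^{1,2}(I;L^2(M)).
\]
This space embeds into $L^\infty(I;H^1_0(M))\cap L^2(I;L^\infty(M))$.

\subsection{Some analytical tools}
The domains $\Omega_\eta$ need not be Lipschitz, so we prove the two facts about them that we use.

\begin{lemma}\label{lem:sobolev}
\begin{enumerate}[(a)]
\item For $\eta\in\cA$ and $\bu\in H^1(\Omega_\eta)^3$,
\[
\norm{\bu}_{L^5(\Omega_\eta)}+\norm{\bu^\eta}_{L^2(\partial\Omega)}\le C\big(\norm{\nabla\bu}_{L^2(\Omega_\eta)}+\norm{\bu^\eta\times\nu}_{L^2(\partial\Omega)}\big).
\]
\item Let $\eta_n\to\eta$ uniformly, with $\eta_n,\eta\in\cA$. Let $\bu_n\in H^1(\Omega_{\eta_n})^3$ be solenoidal and satisfy the steady boundary conditions. Assume that $\norm{\nabla\bu_n}_{L^2(\Omega_{\eta_n})}$ is bounded and that $\bu_n^{\eta_n}-v_n\nu\to0$ in $L^2(M)$. Then a subsequence of $(\bar\bu_n,v_n)$ converges in $H$ to $\bar U$ for some $U\in\cV_\eta$.
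\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_\eta(y+s\nu):=y+(s+\zeta(s)\eta(y))\nu$, and let $\psi_\eta$ be the identity outside the collar. This homeomorphism maps $\Omega$ onto $\Omega_\eta$. Its Jacobian lies between two positive constants. Also $\norm{\nabla\psi_\eta}_{L^{30}(\Omega)}\le C$, because $H^2(M)\subset W^{1,30}(M)$. Set $\tilde\bu:=\bu\circ\psi_\eta$. The chain rule and H\"older's inequality give
\[
\norm{\nabla\tilde\bu}_{L^{15/8}(\Omega)}\le C\norm{\nabla\bu}_{L^2(\Omega_\eta)},
\]
first for $\bu\in C^\infty\cap H^1(\Omega_\eta)$ and then by density. The trace of $\tilde\bu$ is $\bu^\eta$.

The space $W^{1,15/8}(\Omega)$ embeds into $L^5(\Omega)$, and compactly into $L^2(\Omega)$ and $L^2(\partial\Omega)$. No constant vector other than zero is normal to all of $\partial\Omega$. Hence $\norm{\nabla\tilde\bu}_{L^{15/8}}+\norm{\tilde\bu\times\nu}_{L^2(\partial\Omega)}$ is an equivalent norm on this space, and (a) follows.

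In (b), the fields $\tilde\bu_n$ are bounded in $W^{1,15/8}(\Omega)$. So a subsequence converges in $L^2(\Omega)$ to some $\tilde\bu$, and the traces converge in $L^2(\partial\Omega)$. In particular $v_n$ converges in $L^2(M)$. Put $\bu:=\tilde\bu\circ\psi_\eta^{-1}$. Since $\psi_{\eta_n}^{-1}\to\psi_\eta^{-1}$ uniformly and the Jacobians are bounded, approximating $\tilde\bu$ in $L^2$ by fields in $C_c(\Omega)$ shows that $\bar\bu_n\to\bar\bu$ in $L^2(D)$. Every compact subset of $\Omega_\eta$ lies in $\Omega_{\eta_n}$ for large $n$. Hence $\bu$ is solenoidal and belongs to $H^1(\Omega_\eta)^3$. The boundary conditions pass to the limit with the traces.
\end{proof}

\begin{lemma}\label{lem:green}
For $\eta\in\cA$ there is a tangential field $\mathbf t_\eta\in L^2(\partial\Omega)^3$ such that
\[
\int_{\Omega_\eta}\nabla w\,dx=\int_{\partial\Omega}w^\eta(\nu-\mathbf t_\eta)J_\eta\,dA\qquad\text{for all }w\in H^1(\Omega_\eta).
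\]
If $\eta$ is a motion and $w,\nabla w,\partial_tw\in L^2(I\times\Omega_\eta)$, then $\int_I\int_{\Omega_\eta}\partial_tw=-\int_I\int_Mw^\eta\,\partial_t\eta\,J_\eta$.
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,\frac12]$ and $\Theta=1$ on $[1,\infty)$. For small $h>0$ put $\Theta_h:=\Theta((\eta(y)-s)/h)$ in the collar and $\Theta_h:=1$ further inside. The product $\Theta_hw$ has compact support, so
\[
\int_{\Omega_\eta}\Theta_h\nabla w\,dx=\int_{\partial\Omega}\int_{\eta-h}^{\eta}\frac1h\Theta'\Big(\frac{\eta-s}h\Big)\,w\,\big(\nu-\nabla_x[\eta(y(x))]\big)J\,ds\,dA .
\]
The vector $\nabla_x[\eta(y(x))]$ is tangential, continuous in $s$ and bounded by $C|\nabla\eta(y)|$. We let $\mathbf t_\eta$ be its value at $s=\eta(y)$. In the inner integral $|w-w^\eta|\le\sqrt h\,\norm{\partial_sw(y,\cdot)}_{L^2}$, so the first formula follows as $h\to0$. The second follows in the same way from $\int_I\int\partial_t(\Theta_hw)=0$.
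\end{proof}

We apply the lemma to products with smooth functions and obtain two consequences. First, for $(\bu,v)\in\cV_\eta$ and $\pi\in C^\infty(\R^3)$,
\begin{equation}\label{eq:flux}
\int_{\Omega_\eta}\bu\cdot\nabla\pi\,dx=\int_{\partial\Omega}\pi^\eta\,(\bu^\eta\cdot\nu)J_\eta\,dA .
\end{equation}
Second, if $w^\eta=0$ on $M$, then extension by zero to $D$ commutes with $\nabla$ and $\partial_t$. The same holds for extension to $\R^3$ if $w^\eta=0$ on all of $\partial\Omega$.

We also use Bogovski\u{\i}'s theorem \cite{Bog}, \cite[Section III.3]{Ga} on the fixed Lipschitz domain $\Omega_-$. It provides a linear operator $\cB$ with $\divg\cB h=h$ that maps the mean-free functions in $L^p(\Omega_-)$ boundedly into $W^{1,p}_0(\Omega_-)^3$, for every $1<p<\infty$. We extend $\cB h$ by zero.

\subsection{Weak solutions}
For a pair $Q=(\bq,\xi)$ we set
\begin{align*}
b_\eta(\bu,\bq)&:=\frac12\int_{\Omega_\eta}(\bu\cdot\nabla)\bu\cdot\bq-(\bu\cdot\nabla)\bq\cdot\bu\,dx,\\
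\ell_\eta(Q)&:=\int_{\Omega_\eta}\bff\cdot\bq\,dx+\int_Mg\xi\,dA-\int_{\Gamma_p}P\,\bq\cdot\nu\,dA .
\end{align*}
The space of test functions $V^\eta_T$ consists of all $Q=(\bq,\xi)$ with $Q(t)\in\cV_{\eta(t)}$ for a.e.\ $t$, $\xi\in Y$ and $\bq\in W^{1,2}(I;H^1(\Omega_\eta))$. As on a fixed domain, the last condition means $\bq\in L^\infty_tH^1_x$ and $\partial_t\bq\in L^2_tH^1_x$.

\begin{definition}\label{def:weak}
Let $\eta\in L^\infty(I;H^2_0(M))\cap W^{1,\infty}(I;L^2(M))$ with $\norm{\eta}_\infty<L$, and let $\bu\in L^\infty_tL^2_x\cap L^2_tH^1_x$ with $(\bu,\partial_t\eta)(t)\in\cV_{\eta(t)}$ for a.e.\ $t$. The pair $(\bu,\eta)$ is a \emph{time-periodic weak solution} if
\begin{align*}
\cR(Q):=\int_I\Big[&\int_{\Omega_\eta}(-\bu\cdot\partial_t\bq+\nabla\bu:\nabla\bq)\,dx+b_\eta(\bu,\bq)\\
&-\int_M\Big(\partial_t\eta\,\partial_t\xi+\frac12(\partial_t\eta)^2\xi J_\eta\Big)dA+K(\eta,\xi)-\ell_\eta(Q)\Big]dt
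\end{align*}
vanishes for all $Q\in V_T^\eta$, and if, in the sense of distributions on $I$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}E+\int_{\Omega_\eta}|\nabla\bu|^2\,dx\le\ell_\eta(\bu,\partial_t\eta).
\end{equation}
\end{definition}

This is the definition of \cite{MS}, up to a misprint there in the sign of $\partial_t\eta\,\partial_t\xi$. Our sign results from integration by parts and agrees with the approximate problems of \cite{MS}. Similarly, the pressure term in \eqref{eq:diffusion} has the sign dictated by \eqref{eq:energy}, whereas the theorem in \cite{MS} prints the opposite one.

Let $\eta$ be a motion and let $\bu$ be as in the definition. Lemma~\ref{lem:sobolev}(a) gives $\bu\in L^\infty_tL^2_x\cap L^2_tL^5_x\subset L_t^{12/5}L^4_x$. So $\norm{\bu}_{L^4}\norm{\nabla\bu}_{L^2}+\norm{\bu}_{L^4}^2$ belongs to $L^{12/11}(I)$. Consequently, on pairs with $Q(t)\in\cV_{\eta(t)}$, the functional $\cR$ is bounded with respect to
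\begin{equation}\label{eq:norm}
\norm{\bq}_{L^{12}_tH^1_x}+\norm{\partial_t\bq}_{L^2_tL^2_x}+\norm{\xi}_Y .
\end{equation}

\subsection{A divergence-free extension operator}
Fix $\psi_p\in C^1_c(\Gamma_p)$ with $\int\psi_p\,dA=1$. For $\beta\in L^2(\partial\Omega)$ let $\hat\beta:=\beta-\psi_p\int_{\partial\Omega}\beta\,dA$. For $\xi\in L^2(M)$ we define, on $D$,
\begin{equation}\label{eq:ext}
\cE\beta:=\frac{\zeta(s)\hat\beta(y)}{J(y,s)}\,\nu(y)-\cB\Big(\frac{\zeta'(s)\hat\beta(y)}{J(y,s)}\Big),\qquad \cF_\eta\xi:=\cE(J_\eta\xi).
\end{equation}
Within $D$, the argument of $\cB$ vanishes outside $\{-L_1<s<-L\}\subset\Omega_-$. It has mean zero by \eqref{eq:J}. Note that $\cE$ does not depend on $\eta$.

\begin{proposition}\label{prop:ext}
The operator $\cE$ is bounded from $L^2(\partial\Omega)$ to $L^2(D)^3$ and from $H^1(\partial\Omega)$ to $H^1(D)^3$. The field $\cE\beta$ is solenoidal and equals $\beta\nu/J$ in $N$. For $\eta\in\cA$ and $\pi\in C^\infty(\R^3)$,
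\begin{equation}\label{eq:flux2}
\int_{\Omega_\eta}\cE\beta\cdot\nabla\pi\,dx=\int_{\partial\Omega}\pi^\eta\hat\beta\,dA .
\end{equation}
For $\eta,\eta'\in\cA$ and $\xi\in H^1_0(M)$ we have $(\cF_\eta\xi,\xi)\in\cV_\eta$ and
\begin{equation}\label{eq:F}
\norm{\cF_\eta\xi}_{H^1(D)}\le C\norm{\xi}_{H^1},\qquad
\norm{\cF_\eta\xi-\cF_{\eta'}\xi}_{H^1(D)}\le C\norm{\eta-\eta'}_{W^{1,4}}\norm{\xi}_{H^1}.
\end{equation}
For a motion $\eta$ and $\xi\in Y$,
\begin{equation}\label{eq:Ft}
\partial_t(\cF_\eta\xi)=\cE(J_\eta\partial_t\xi+J_\eta'\,\xi\,\partial_t\eta)\in L^2(I\times D)^3 .
\end{equation}
\end{proposition}

\begin{proof}
The first two sentences follow from \eqref{eq:ext}, \eqref{eq:J} and the properties of $\cB$. The left side of \eqref{eq:flux2} equals $\int_{\partial\Omega}\hat\beta\int_{-L_1}^\eta(\zeta\partial_s\pi+\zeta'\pi)\,ds\,dA$, which is the right side. For $\beta=J_\eta\xi$, the trace $(\cE\beta)^\eta=\hat\beta\nu/J_\eta$ equals $\xi\nu$ on $M$, is normal on $\Gamma_p$ and vanishes on $\Gamma_D$. The bounds \eqref{eq:F} hold because $W^{1,4}(M)$ is an algebra that acts boundedly on $H^1_0(M)$ by multiplication. Finally, \eqref{eq:Ft} is the product rule.
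\end{proof}

\subsection{Elementary test functions}
Let $V_-$ be the space of solenoidal fields in $H^1(D)^3$ that vanish outside $\Omega_-$ and satisfy the steady boundary conditions. Let $C^\infty_{c,\divg}(O)$ denote the smooth solenoidal fields with compact support in $O$. We fix two sequences.
\begin{itemize}
\item The functions $e_1,e_2,\ldots\in C^2_c(M)$ are dense in $H^2_0(M)$.
\item The fields $\bw_1,\bw_2,\ldots\in V_-\cup C^\infty_{c,\divg}(D)$ contain an $H^1$-dense subset of $V_-$. They also contain an $H^1$-dense subset of $C^\infty_{c,\divg}(O)$ for every \emph{rational set} $O\subset D$, that is, for every finite union of balls with rational centres and radii.
\end{itemize}
We call $\bw_k$ \emph{admissible} for $\eta$ if $\bw_k\in V_-$ or $\supp\bw_k\subset\Omega_\eta$. In that case $(\bw_k,0)\in\cV_\eta$. Admissibility persists under uniformly small changes of $\eta$. The \emph{elementary test functions} of a motion $\eta$ are
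\[
\varphi(t)\,(\cF_{\eta(t)}e_k,e_k)\qquad\text{and}\qquad\varphi(t)\,(\bw_k,0),\qquad\varphi\in C^1(I).
\]
In the second case we require $\bw_k$ to be admissible for $\eta(t)$ whenever $t\in\supp\varphi$.

\begin{proposition}\label{prop:dense}
\begin{enumerate}[(a)]
\item Let $\eta\in\cA$ and $U\in\cV_\eta$. If $\bar U$ is orthogonal in $H$ to all $(\cF_\eta e_k,e_k)$ and to all $(\bw_k,0)$ with $\bw_k$ admissible for $\eta$, then $U=0$.
\item Let $\eta$ be a motion. Every element of $V^\eta_T$, and every pair $(\cF_\eta\xi,\xi)$ with $\xi\in Y$, is a limit in the norm \eqref{eq:norm} of linear combinations of elementary test functions.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use an inward shift. For small $h>0$ the maps $\Psi_h(y+s\nu):=y+(s+h\zeta(s))\nu$ extend to $C^2$-diffeomorphisms of $\R^3$, and they tend to the identity in $C^2$. The Piola transforms $S_h\bz:=(\cof\nabla\Psi_h)^T\,\bz\circ\Psi_h$ preserve solenoidality. They tend strongly to the identity on $L^2(\R^3)^3$ and on $H^1(\R^3)^3$. If $\bz$ vanishes outside $\Omega_\eta$, then $S_h\bz$ is supported in the compact set $\overline{\Omega_{\eta-h}}\subset\Omega_\eta$.

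\emph{Proof of (a).} By density, $\bar U$ is orthogonal to $(\cF_\eta\xi,\xi)$ for all $\xi\in L^2(M)$. It is also orthogonal to $(\bw,0)$ for all $\bw$ in $V_-$ or in $C^\infty_{c,\divg}(\Omega_\eta)$. Write $U=(\bu,v)$ and $\beta:=(\bu^\eta\cdot\nu)J_\eta$. Then $\beta=J_\eta v+\beta_p$ with $\beta_p\in L^2(\Gamma_p)$, and $\int\beta\,dA=0$ by \eqref{eq:flux}. Let $\bz$ equal $\bu-\cE\beta$ in $\Omega_\eta$ and zero elsewhere. On $\Omega_\eta\times M$ we have
\[
U=(\cF_\eta v,v)+(\cE\beta_p,0)+(\bz,0).
\]
The field $\cE\beta_p$ is an $L^2$-limit of fields $\cE\beta'\in V_-$ with $\beta'\in C^1_c(\Gamma_p)$. By \eqref{eq:flux} and \eqref{eq:flux2}, $\bz$ is solenoidal in $\R^3$. Mollifying $S_h\bz$ shows that $\bz$ is an $L^2$-limit of fields in $C^\infty_{c,\divg}(\Omega_\eta)$. So $\bar U$ is orthogonal to all three summands, and $U=0$.

\emph{Proof of (b).} By \eqref{eq:F} and \eqref{eq:Ft}, the map $\xi\mapsto(\cF_\eta\xi,\xi)$ is continuous from $Y$ to the norm \eqref{eq:norm}. Finite sums $\sum\varphi_k(t)e_k$ are dense in $Y$, which settles the pairs $(\cF_\eta\xi,\xi)$.

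Now let $(\bq,\xi)\in V^\eta_T$ and put $\bq_0:=\bq-\cF_\eta\xi$. Its trace vanishes on $M$, so its extension by zero lies in $L^\infty(I;H^1(D))\cap W^{1,2}(I;L^2(D))$. We claim that there is a field
\begin{equation}\label{eq:w}
\bw\in L^\infty(I;V_-)\cap W^{1,2}(I;L^2(D))\qquad\text{with }\bw=\bq_0\text{ on }\Gamma_p .
\end{equation}
The construction needs some care because $\Gamma_p$ may touch $M$. On $\Omega_-$ let
\[
\chi:=\frac{\dist(x,N)}{\dist(x,N)+|s|},\qquad \varrho:=\dist(x,\partial M),\qquad \bw:=\chi\bq_0-\cB(\nabla\chi\cdot\bq_0).
\]
Then $\chi=1$ on $\partial\Omega\setminus\overline M$ and $\chi=0$ on $\partial\Omega_-\cap\Omega$. Moreover $|\nabla\chi|\le C/\varrho\in L^{3/2}(\Omega_-)$.

Near $\partial M$ take bi-Lipschitz coordinates $(y_1,y_2,s)$ in which $M=\{y_2>0,\,s=0\}$, so that $D=\{s<0\}\cup\{y_2>0\}$. Since $\eta=0$ on $\partial M$, the field $\bq_0$ vanishes near the wall $\{y_2=0,\,s>0\}$. Poincar\'e's inequality on the three-quarter circles $y_2^2+s^2=\mathrm{const}$ gives
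\[
\norm{\bq_0/\varrho}_{L^2(D)}\le C\norm{\bq_0}_{H^1(D)} .
\]
Hence $\chi\bq_0\in L^\infty(I;H^1(\Omega_-))$. Its divergence $\nabla\chi\cdot\bq_0$ has mean $\int_{\Gamma_p}\bq_0\cdot\nu=0$, by \eqref{eq:flux}. So $\bw$ is well defined, lies in $L^\infty(I;V_-)$ after extension by zero, and has the required trace.

It remains to bound $\partial_t\bw$. On $\{s\le-L\}$ the gradient $\nabla\chi$ is bounded. On the rest of $\Omega_-$ we have $\partial_t\bq_0\in L^2_tL^6_x$. Indeed, $\partial_t\bq\in L^2_tH^1_x$, and only the terms of \eqref{eq:ext} with $\psi_p$ and $\cB$ contribute to \eqref{eq:Ft} there. Thus $\nabla\chi\cdot\partial_t\bq_0\in L^2(I;L^{6/5}(\Omega_-))$. Since $\cB$ maps $L^{6/5}$ into $W^{1,6/5}\subset L^2$, we obtain \eqref{eq:w}.

To approximate $\bw$, take its Fej\'er means in time and replace their coefficients by nearby fields $\bw_k\in V_-$. The remainder $\bz:=\bq_0-\bw$ has zero trace on all of $\partial\Omega$. Its extension by zero is therefore solenoidal and lies in $L^\infty(I;H^1(\R^3))\cap W^{1,2}(I;L^2(\R^3))$. After applying $S_h$ and mollifying in space and time, we may assume that $\bz$ is smooth and compactly supported in $I\times\Omega_\eta$. After a partition of unity in time, we may assume that $\supp\bz\subset I'\times O$, where $I'$ is an open interval and $O$ is a rational set contained in $\Omega_{\eta(t)}$ for all $t\in I'$. Now take Fej\'er means again and replace their coefficients by nearby $\bw_k\in C^\infty_{c,\divg}(O)$. Finally, multiply by a cut-off in $C^1_c(I')$ that equals one on the temporal support of $\bz$.
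\end{proof}

\section{The penalized problem}\label{sec:penal}

\subsection{The Galerkin system}
For $n\in\mathbb N$ let
\[
W_n:=\spn\{e_1,\dots,e_n\},\qquad X_n:=\spn\big(\{\bw_1,\dots,\bw_n\}\cup\{\cF_\eta\xi:\eta,\xi\in W_n\}\big).
\]
The space $X_n$ is \emph{finite dimensional}, because $\cF_\eta\xi=\cE(J_\eta\xi)$ is a polynomial in $(\eta,\xi)$. Its elements are solenoidal fields in $H^1(D)^3$ that satisfy the steady boundary conditions and are Lipschitz in $N$.

Choose bounded continuous data $\bff_n,g_n,P_n$ that converge to $\bff,g,P$ in $L^2$ and do not have larger norms. Let $\ell^n_\eta$ be the corresponding functional, and put
\[
\mu_n(t):=\norm{\bff_n(t)}_{L^2}+\norm{g_n(t)}_{L^2}+\norm{P_n(t)}_{L^2},\qquad\text{so that }\norm{\mu_n}_{L^2(I)}\le A .
\]
For $\eta\in W_n\cap\cA$ and $U=(\bu,v)$, $Q=(\bq,\xi)$ in $X_n\times W_n$ we define
\begin{align*}
m_\eta(U,Q)&:=\int_{\Omega_\eta}\bu\cdot\bq+\int_Mv\xi+\frac1{n^2}\int_D\bu\cdot\bq,\\
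a_\eta(U,Q)&:=\int_{\Omega_\eta}\nabla\bu:\nabla\bq+n\int_M(\bu^\eta-v\nu)\cdot(\bq^\eta-\xi\nu)+\frac1n\int_D\bu\cdot\bq,\\
j_\eta(U,Q)&:=\int_MvJ_\eta\,\bu^\eta\cdot\bq^\eta .
\end{align*}
The middle term of $a_\eta$ is the penalty. It vanishes when $Q\in\cV_\eta$. The integrals over $D$ control the part of $\bu$ outside the fluid. The \emph{penalized problem} for $(\eta,U)$ is
\begin{equation}\label{eq:ode}
\dot\eta=v,\qquad m_\eta(\dot U,Q)+\tfrac12j_\eta(U,Q)+b_\eta(\bu,\bq)+a_\eta(U,Q)+K(\eta,\xi)=\ell^n_\eta(Q)
\end{equation}
for all $Q\in X_n\times W_n$, where the dot is the time derivative.

The form $m_\eta$ is positive definite. All coefficients are Lipschitz in $\eta$, because $\Omega_\eta$ varies only inside $N$, where the fields are Lipschitz and $\bff_n$ is bounded. So \eqref{eq:ode} is an ordinary differential equation on $\{\norm{\eta}_{H^2}<r\}$ whose right side is continuous in time and locally Lipschitz in $(\eta,U)$.

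Differentiating $m_\eta(U,Q)$ through the upper limit $s=\eta(y)$ produces exactly $j_\eta(U,Q)$. Hence a solution satisfies, for every $C^1$-curve $Q$ in $X_n\times W_n$,
\begin{equation}\label{eq:momentum}
\frac d{dt}m_\eta(U,Q)+K(\eta,\xi)=m_\eta(U,\dot Q)+\tfrac12j_\eta(U,Q)-b_\eta(\bu,\bq)-a_\eta(U,Q)+\ell^n_\eta(Q).
\end{equation}
Taking $Q=U$ in \eqref{eq:ode} and using $b_\eta(\bu,\bu)=0$, we obtain the energy balance
\begin{equation}\label{eq:balance}
\frac d{dt}E_n+\delta^2=\ell^n_\eta(U),\qquad E_n:=\tfrac12m_\eta(U,U)+K(\eta),\qquad \delta^2:=a_\eta(U,U).
\end{equation}

\subsection{A-priori estimates}
The penalty controls $\bu^\eta\times\nu$ and $v-\bu^\eta\cdot\nu$ on $M$. So Lemma~\ref{lem:sobolev}(a) gives
\begin{equation}\label{eq:dissipation}
\norm{\bu}_{H^1(\Omega_\eta)}+\norm{\bu}_{L^5(\Omega_\eta)}+\norm{\bu^\eta}_{L^2(\partial\Omega)}+\norm{v}_{L^2}+m_\eta(U,U)^{1/2}\le C\delta .
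\end{equation}
In particular $|\ell^n_\eta(U)|\le C\mu_n\delta$. If $Q(t)\in\cV_{\eta(t)}$, then the penalty drops out of \eqref{eq:momentum} and $\bq^\eta=\xi\nu$ on $M$. H\"older's inequality then yields
\begin{equation}\label{eq:mombound}
\Big|\frac d{dt}m_\eta(U,Q)+K(\eta,\xi)\Big|\le C\delta\norm{\dot Q}_H+C(\delta^2+\delta+\mu_n)\big(\norm{\bq}_{H^1(D)}+\norm{\xi}_{L^\infty}\big).
\end{equation}
We now define the modified energy
\[
\cL(\eta,U):=\tfrac12m_\eta(U+\theta\Phi,U+\theta\Phi)+K(\eta),\qquad \Phi=\Phi(\eta):=(\cF_\eta\eta,\eta)\in X_n\times W_n .
\]

\begin{proposition}\label{prop:lyapunov}
There are constants $\varepsilon\in(0,1]$ and $C_1$, depending only on the geometry, such that for $\theta:=\varepsilon\min\{1,c_0\}$ every solution of \eqref{eq:ode} satisfies
\[
E_n\le2\cL\qquad\text{and}\qquad\frac d{dt}\cL+\frac\theta2\cL\le C_1\mu_n^2 .
\]
\end{proposition}

\begin{proof}
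Write $\rho:=\norm{\eta}_{H^2}\le1$. Proposition~\ref{prop:ext} and \eqref{eq:dissipation} give $\Phi\in\cV_\eta$ and
\[
\norm{\cF_\eta\eta}_{H^1(D)}+\norm{\eta}_{L^\infty}\le C\rho,\qquad\norm{\dot\Phi}_H\le C\norm{v}_{L^2}\le C\delta .
\]
Using \eqref{eq:mombound} with $Q=\Phi$, and then differentiating $m_\eta(\Phi,\Phi)$ directly, we find
\begin{align*}
\frac d{dt}m_\eta(U,\Phi)+2K(\eta)&\le C\delta^2+C(\delta+\mu_n)\rho,\\
\frac d{dt}m_\eta(\Phi,\Phi)=2m_\eta(\Phi,\dot\Phi)+\int_MvJ_\eta\eta^2&\le C\delta\rho .
\end{align*}
Since $\cL=E_n+\theta m_\eta(U,\Phi)+\frac{\theta^2}2m_\eta(\Phi,\Phi)$, adding \eqref{eq:balance} gives
\[
\frac d{dt}\cL+\delta^2+2\theta K(\eta)\le C\mu_n\delta+C\theta\delta^2+C\theta(\delta+\mu_n)\rho .
\]
By Young's inequality, \eqref{eq:coercive} and $\theta\le\varepsilon c_0$, the last term is at most $\theta K(\eta)+C\varepsilon(\delta^2+\mu_n^2)$. For small $\varepsilon$ we conclude that
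\begin{equation}\label{eq:almost}
\frac d{dt}\cL+\frac12\delta^2+\theta K(\eta)\le C_1\mu_n^2 .
\end{equation}
Moreover $\theta^2\le\varepsilon^2c_0$, so $\theta^2m_\eta(\Phi,\Phi)\le C\varepsilon^2c_0\rho^2\le K(\eta)$ for small $\varepsilon$. The triangle inequality for $m_\eta$ now gives
\[
E_n\le2\cL\qquad\text{and}\qquad\cL\le m_\eta(U,U)+2K(\eta)\le C\delta^2+2K(\eta).
\]
Thus $\frac\theta2\cL\le\frac12\delta^2+\theta K(\eta)$ for small $\varepsilon$, and \eqref{eq:almost} finishes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Existence of a discrete time-periodic solution}
Put $R:=4C_1A^2/(\varepsilon\tau)$. We fix the constant $c$ of Theorem~\ref{thm:main} so that $8C_1c^2<\varepsilon r^2$. Then $A\le c\sqrt{c_0\tau}$ implies $2R<c_0r^2$. By \eqref{eq:coercive}, the set $\{\cL\le2R\}$ is therefore a compact subset of the region $\{\norm{\eta}_{H^2}<r\}$ where \eqref{eq:ode} is posed.

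Consider a solution with $\cL(0)\le R$. For $t\le T$, and as long as the solution exists, Proposition~\ref{prop:lyapunov} gives
\[
\cL(t)\le e^{-\theta t/2}R+C_1A^2\le2R .
\]
Hence it exists on $[0,T]$. Since $1-e^{-\theta T/2}\ge\frac12\min\{1,\theta T/2\}\ge\varepsilon\tau/4$, we also have $\cL(T)\le R$. So the period map sends $\{\cL\le R\}$ continuously into itself.

Choose a basis of $X_n\times W_n$ and let $\mathbb M_\eta$ be the matrix of $m_\eta$. The map
\[
(\eta,U)\mapsto(\eta,Z),\qquad Z:=\mathbb M_\eta^{1/2}(U+\theta\Phi(\eta)),
\]
is a homeomorphism of $\{\cL\le R\}$ onto the ellipsoid $\{K(\eta)+\frac12|Z|^2\le R\}$. By Brouwer's theorem the period map has a fixed point.

We obtain a $T$-periodic solution $\eta_n$, $U_n=(\bu_n,v_n)$ of \eqref{eq:ode}, and $\eta_n$ is a motion. Let $\delta_n^2$ be its dissipation. Integrating \eqref{eq:balance} over $I$ gives $\norm{\delta_n}_{L^2(I)}^2\le CA\norm{\delta_n}_{L^2(I)}$. Together with $E_n\le2\cL\le4R$ this shows that
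\begin{equation}\label{eq:uniform}
\tau\sup_IE_n+\int_I\delta_n^2\,dt\le CA^2 .
\end{equation}

\subsection{\texorpdfstring{$L^2$}{L2}-compactness}
From now on constants may depend on everything except $n$, and we pass to subsequences without relabelling. By \eqref{eq:uniform} and the Arzel\`a-Ascoli theorem there is a motion $\eta$ such that
\begin{equation}\label{eq:etaconv}
\eta_n\to\eta\ \text{ in }C(I;W^{1,4}(M)),\qquad\eta_n\rightharpoonup\eta\ \text{ in }Y .
\end{equation}
In particular $\eta_n\to\eta$ uniformly. Let $\bar U_n:=(\mathbf 1_{\Omega_{\eta_n}}\bu_n,v_n)$. This sequence is bounded in $L^\infty(I;H)$.

\begin{proposition}\label{prop:compact}
A subsequence of $\bar U_n$ converges strongly in $L^2(I;H)$. Its limit is $\bar U$, where $U=(\bu,\partial_t\eta)$ and $U(t)\in\cV_{\eta(t)}$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: the momenta converge at every time.} Consider $Q_n=(\cF_{\eta_n}e_k,e_k)$ on $I$, or $Q_n=(\bw_k,0)$ on a compact interval with rational end points on which $\bw_k$ is admissible for $\eta(t)$. There are countably many such choices. For large $n$ we have $Q_n(t)\in\cV_{\eta_n(t)}$ and $Q_n(t)\in X_n\times W_n$. By \eqref{eq:mombound}, Proposition~\ref{prop:ext} and \eqref{eq:uniform}, the real functions $m_{\eta_n}(U_n,Q_n)$ are bounded in $W^{1,1}$. By Helly's selection theorem and a diagonal argument, all of them converge pointwise along one subsequence.

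They differ from $\langle\bar U_n,Q_n\rangle_H$ by $O(1/n)$, since $\norm{\bu_n}_{L^2(D)}\le n\sqrt{2E_n}$. Also $Q_n(t)$ converges in $H$. Hence, for every $t\in I$, the numbers
\begin{equation}\label{eq:momenta}
\langle\bar U_n(t),(\cF_{\eta(t)}e_k,e_k)\rangle_H\qquad\text{and}\qquad\langle\bar U_n(t),(\bw_k,0)\rangle_H
\end{equation}
converge. The second sequence is considered only for $\bw_k$ admissible for $\eta(t)$.

\emph{Step 2: frozen times.} Fix $t$ and $\lambda>0$, and consider only indices with $\delta_n(t)\le\lambda$. For these, $\norm{\nabla\bu_n(t)}_{L^2(\Omega_{\eta_n})}\le\lambda$ and $\norm{\bu_n^{\eta_n}-v_n\nu}_{L^2(M)}\le\lambda/\sqrt n$. By Lemma~\ref{lem:sobolev}(b), every infinite sequence of such indices has a subsequence along which $\bar U_n(t)$ converges in $H$ to an element of $\cV_{\eta(t)}$. Any two such limits have the same momenta \eqref{eq:momenta}, so they coincide by Proposition~\ref{prop:dense}(a). Consequently, for every $t$,
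\[
\mathbf 1_{\{\delta_n(t)\le\lambda,\ \delta_{n'}(t)\le\lambda\}}\,\norm{\bar U_n(t)-\bar U_{n'}(t)}_H\to0\qquad\text{as }n,n'\to\infty .
\]

\emph{Step 3: conclusion.} By \eqref{eq:uniform}, the set $\{\delta_n>\lambda\}$ has measure at most $C/\lambda^2$. Dominated convergence therefore gives
\[
\limsup_{n,n'\to\infty}\int_I\norm{\bar U_n-\bar U_{n'}}_H^2\,dt\le\frac C{\lambda^2}\qquad\text{for every }\lambda>0 .
\]
So $\bar U_n$ converges in $L^2(I;H)$, and along a subsequence also for a.e.\ $t$. The second component of the limit is $\partial_t\eta$, by \eqref{eq:etaconv}. By Fatou's lemma, $\liminf_n\delta_n(t)<\infty$ for a.e.\ $t$. For these $t$ the limit lies in $\cV_{\eta(t)}$, by Step 2.
\end{proof}

\subsection{Letting \texorpdfstring{$n\to\infty$}{n tend to infinity}}
Proposition~\ref{prop:compact}, \eqref{eq:dissipation} and \eqref{eq:uniform} imply
\begin{equation}\label{eq:conv}
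\begin{aligned}
\bar\bu_n&\to\bar\bu&&\text{in }L^2(I;L^4(D)),\\
\mathbf 1_{\Omega_{\eta_n}}\nabla\bu_n&\rightharpoonup\mathbf 1_{\Omega_\eta}\nabla\bu&&\text{in }L^2(I\times D),\\
\bu_n&\rightharpoonup\bu&&\text{in }L^2(I\times\Gamma_p),\\
\bu_n^{\eta_n}&\to\partial_t\eta\,\nu&&\text{in }L^2(I\times M).
\end{aligned}
\end{equation}
The first line follows by interpolation between $L^2$ and $L^5$. The weak limit in the second line is identified on compact subsets of $I\times\Omega_\eta$ and of its exterior. The third line follows from weak convergence in $L^2(I;H^1(\Omega_-))$, and the fourth from the penalty. In particular, $\bu$ and $\eta$ lie in the spaces required by Definition~\ref{def:weak}, and $\norm{\eta}_\infty\le L/2$.

Let $Q_n=(\bq_n,\xi_n)\in C^1(I;X_n\times W_n)$ satisfy $Q_n(t)\in\cV_{\eta_n(t)}$ for all $t$. Assume that, for some $Q=(\bq,\xi)$ with $\xi\in Y$,
\begin{equation}\label{eq:Qconv}
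\bq_n\to\bq\ \text{ in }L^\infty(I;H^1(D)),\qquad\xi_n\to\xi\ \text{ uniformly},\qquad\partial_tQ_n\to\partial_tQ\ \text{ in }L^2(I;H).
\end{equation}
We integrate \eqref{eq:momentum} over $I$. The penalty is absent, and the integrals over $D$ are $O(n^{-1/2})$ by \eqref{eq:uniform}. The boundary term equals $\int_I\int_Mv_nJ_{\eta_n}\xi_n\,\bu_n^{\eta_n}\cdot\nu$ and converges to $\int_I\int_M(\partial_t\eta)^2\xi J_\eta$. The convective term converges by the first two lines of \eqref{eq:conv}. Every other term on the right side of \eqref{eq:momentum} pairs a strongly convergent sequence with a weakly convergent one. We obtain
\begin{equation}\label{eq:limit}
\cR(Q)=\int_IK(\eta,\xi)\,dt-\lim_{n\to\infty}\int_IK(\eta_n,\xi_n)\,dt .
\end{equation}
We use this identity twice.

\subsubsection*{The weak formulation}
Let $Q$ be an elementary test function of $\eta$. Take $Q_n=\varphi\,(\cF_{\eta_n}e_k,e_k)$ or $Q_n=\varphi\,(\bw_k,0)$, according to its type. For large $n$ these are allowed in \eqref{eq:limit}; the convergences \eqref{eq:Qconv} follow from \eqref{eq:F}, \eqref{eq:Ft}, \eqref{eq:etaconv} and the strong convergence of $v_n$. Since $\xi_n=\xi$, the right side of \eqref{eq:limit} vanishes, so $\cR(Q)=0$. As $\cR$ is bounded in the norm \eqref{eq:norm}, Proposition~\ref{prop:dense}(b) shows that $\cR$ vanishes on $V^\eta_T$. It also shows that $\cR(\cF_\eta\eta,\eta)=0$.

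\subsubsection*{The energy inequality}
Now take $Q_n=(\cF_{\eta_n}\eta_n,\eta_n)$ and $Q=(\cF_\eta\eta,\eta)$. The convergences \eqref{eq:Qconv} hold for the same reasons. This time the left side of \eqref{eq:limit} vanishes, so $\int_IK(\eta_n)\to\int_IK(\eta)$. Together with weak convergence, this gives $\eta_n\to\eta$ strongly in $L^2(I;H^2_0(M))$. Moreover,
\[
\frac1{n^2}\int_I\int_D|\bu_n|^2\le\frac1n\int_I\delta_n^2\to0 .
\]
By Proposition~\ref{prop:compact} we conclude that $E_n\to E$ in $L^1(I)$. For $0\le\varphi\in C^1(I)$, the balance \eqref{eq:balance} gives
\[
-\int_I\varphi'E_n\,dt+\int_I\varphi\int_{\Omega_{\eta_n}}|\nabla\bu_n|^2\,dx\,dt\le\int_I\varphi\,\ell^n_{\eta_n}(U_n)\,dt .
\]
By \eqref{eq:conv} and weak lower semicontinuity, this yields \eqref{eq:energy} in the limit. Hence $(\bu,\eta)$ is a time-periodic weak solution. The choice $\varphi=1$ gives \eqref{eq:diffusion}. Finally, \eqref{eq:regularity} follows from \eqref{eq:uniform} and Lemma~\ref{lem:sobolev}(a). This proves Theorem~\ref{thm:main}. \qed

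\end{document}
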